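\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{prf}{\begin{proof}[Proof]}{\end{proof}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\pr}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\mm}{\mathfrak M}
\newcommand{\ol}{\mathcal O}
\newcommand{\cp}{{\bf C}_{\pr}}
\newcommand{\dlog}{{\rm dlog\,}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Periods and Wiles' reciprocity]{Periods and Wiles' reciprocity for Drinfeld modules of arbitrary height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a period matrix to a formal Drinfeld module of any finite height and use it to prove Wiles' explicit reciprocity law at finite level, in a range which does not depend on the level and is best possible.
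\end{abstract}

\maketitle

\section{Introduction}

The reciprocity laws of Iwasawa \cite{iwasawa} and Wiles \cite{wiles} compute the Kummer pairing $(a,u)_n$ of a Lubin-Tate group from the logarithm of $a$ and the logarithmic derivative of $u$. Over $p$-adic fields, Kolyvagin \cite{koly} extended them to formal groups of finite height, and Benois \cite{benois} expressed such laws by means of $p$-adic periods.

Less is known in characteristic $p$. Let $F_\pr=\F_q((\pi))$, with $v(\pi)=1$, and let $L$ be a finite separable extension containing the $\pi^n$-torsion of a formal Drinfeld module $\Phi$. Angl\`es \cite{angles} treated the Carlitz module. Bars and Longhi \cite[\S4.3]{bl} proved the law in limit form for all sign-normalized Drinfeld modules of rank 1. The most general results we know of are those of Ala Eddine \cite{ae} and of Ala Eddine and Omidi Koma \cite{aeo}. The latter give a trace formula for $\Phi$ of height 1, defined over an unramified extension of $F_\pr$, when
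$$v(a)>\max\Big\{\frac nq,\frac1{q-1}\Big\}+\frac1{q-1}+\frac1{e(L/F_\pr)}\,.$$
The finite level formulas for general $u$ in \cite{bl} and \cite{ae} also need $v(a)$ to grow linearly with $n$.\\

Here we remove the restriction on the height, the restriction on the field of definition and the dependence on $n$. Let $\Phi$ be defined over $\ol_L$, with height $h$ and logarithm $\lambda$, and let $\rho$ be the largest valuation of a non-zero point of $\Phi[\pi]$. Choose a basis $\omega_{1,n},\dots,\omega_{h,n}$ of $\Phi[\pi^n]$, put $\omega_{j,k}=\Phi_\pi^{n-k}(\omega_{j,n})$ and let $(c_1,\dots,c_h)$ be the first column of the inverse of the matrix
$$\Omega_n=\Big(\sum_{k=1}^n\pi^{k-1}\omega_{j,k}^{q^{i-1}}\Big)_{1\le i,j\le h}.$$
Our main result (Theorem \ref{reclaw}) is that
$$(a,u)_n=-\sum_{j=1}^h Tr_{L/F_\pr}\Big(c_j\,\lambda(a)\,\frac{\dlog u}{d\pi}\Big)\cdot\omega_{j,n}$$
for all $u\in L^*$ and all $a\in L$ with
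$$v(a)\ge s:=\frac{1+(q+1)\rho}{q}\,.$$
One always has $s\le 2/(q-1)$. The limit form of the law follows in every height (Corollary \ref{limit}), and in the setting of \cite{bl} we get Wiles' formula for $v(a)\ge2/(q-1)$ (Corollary \ref{height1}). The bound $2/(q-1)$ also works for formal modules of any dimension (Theorem \ref{dimd}).

The constant $s$ is optimal in two senses. First, the matrix $\Omega_n$ approximates a period matrix modulo $\pi^n\m_L$, and for every $\Phi$, $L$ and $n$ the formula is independent of the approximation exactly when $v(a)\ge s$ (Lemma \ref{welldef}). Second, in every height there are modules for which no choice whatsoever of the $c_j$ gives a formula valid, over all unramified extensions, for $v(a)\geq s-\rho q^{-h(n-1)}$ (Proposition \ref{sharp}). Special modules can do better, and Proposition \ref{crit} determines the range for any given $c_j$. For the remaining values of $a$ we record a residue formula, which has no restriction and follows easily from Schmid's (Proposition \ref{residue}).

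The proof does not use the relation $(a,a)_n=0$, on which \cite{bl}, \cite{ae} and \cite{aeo} rely. We show instead that the covering $\lambda$ of the affine line is described by Artin-Schreier equations whose coefficients are periods, and then approximate the periods in $L$.\\

Notation and preliminaries are collected in \S\ref{setting}. The periods and the Artin-Schreier equations are constructed in \S\ref{periods}. In \S\ref{law} we define the two pairings, compare them and discuss optimality.

\section{Setting}\label{setting}

\subsection{The local setting} Let $q$ be a power of the prime $p$, $A_\pr=\F_q[[\pi]]$ and $F_\pr=\F_q((\pi))$. Let $\cp$ be the completion of an algebraic closure of $F_\pr$, with $v(\pi)=1$, and $\mm:=\{z\in\cp:v(z)>0\}$. We fix a finite separable extension $L/F_\pr$, with integers $\ol_L$, maximal ideal $\m_L$, residue field $k_L$ and absolute Galois group $G_L$.

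The valuation of a vector, a matrix or a power series is the infimum of the valuations of its coefficients. The operators $\tau(y)=y^q$ and $\wp(y)=y^q-y$ act on vectors coordinatewise. Since $\wp$ is bijective on $\mm$,
\begin{equation}\label{wp} \wp(y)\in\mm\iff y\in\F_q+\mm\qquad(y\in\cp).\end{equation}

\subsection{The formal module} Let $\Phi:A_\pr\to\ol_L\{\{\tau\}\}$ be a formal Drinfeld module \cite{rosen}, that is, a homomorphism of $\F_q$-algebras such that $\Phi_b$ has constant term $b$. We write $b\cdot x:=\Phi_b(x)$. We assume that the reduction of $\Phi_\pi$ modulo $\m_L$ is not zero; its order in $\tau$ is the height $h$. Every Drinfeld module with good reduction above a prime $\pr$ gives such a $\Phi$, with $q$ the cardinality of the residue field of $\pr$.\footnote{If $\deg\pr>1$ the series $\Phi_b$ need not be $\F_q$-linear at first. They become so after conjugation by $\theta:=-\sum_{\zeta\in\F_q^*}\zeta^{-1}\Phi_\zeta$, which satisfies $\theta'(0)=1$ and $\theta\Phi_\zeta=\zeta\theta$.}

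By Weierstrass preparation, for $a\in\mm$ the series $\Phi_\pi(X)-a$ has $q^h$ zeroes in $\mm$, all simple. Hence the Tate module is free of rank $h$ over $A_\pr$. We fix a basis $\omega_j=(\omega_{j,k})_{k\ge1}$, $1\le j\le h$, so that $\Phi_\pi(\omega_{j,k})=\omega_{j,k-1}$ with $\omega_{j,0}:=0$. We also fix $n\ge1$ and {\em assume that $\Phi[\pi^n]\subset L$}. Weierstrass preparation also gives
\begin{equation}\label{newton} v(\Phi_\pi(x))=\sum_{w\in\Phi[\pi]}v(x-w)\quad(x\in\mm),\qquad\sum_{0\ne w\in\Phi[\pi]}v(w)=1.\end{equation}
Put
$$\rho:=\max_{0\neq w\in\Phi[\pi]}v(w),\qquad\rho':=\frac{1+\rho}q,\qquad s:=\rho+\rho'.$$
By \eqref{newton} we have $(q-1)\rho\le1$. Therefore $\rho\le\rho'\le1/(q-1)$, with equalities if $h=1$.

\begin{lem}\label{log} For $x\in\mm$ the sequence $v(\Phi_\pi^k(x))-k$ is bounded below and $\lambda(x):=\lim\pi^{-k}\Phi_\pi^k(x)$ exists. If $v(x)>\rho$, then $v(\Phi_\pi(x))=v(x)+1$ and $v(\lambda(x))=v(x)$. Moreover $\lambda$ permutes the set $\{x\in L:v(x)>\rho\}$.
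\end{lem}

\begin{prf} The formula for $v(\Phi_\pi(x))$ follows from \eqref{newton}. In general $v(\Phi_\pi(x))\ge\min\{v(x)+1,qv(x)\}$, so some iterate of $x$ has valuation $>\rho$, and the first claim follows. The limit exists because $v(\Phi_\pi(y)-\pi y)\ge qv(y)$. On $v(x)>\rho$ it is an additive isometry, and an isometry of a compact metric space into itself is onto.
\end{prf}

This $\lambda$ is the logarithm of \cite{rosen}. It is $\F_q$-linear and $\lambda\Phi_\pi=\pi\lambda$. The next lemma is a variant of \cite[Lemma 3]{col}.

\begin{lem}\label{div} Let $L'/L$ be a finite extension containing $\Phi[\pi^N]$. If $f\in L'\{\{\tau\}\}$ has bounded coefficients and vanishes on $\Phi[\pi^N]$, then $f=g\Phi_\pi^N$ with $g\in L'\{\{\tau\}\}$ and $v(g)\ge v(f)$.
\end{lem}

\begin{prf} Put $g:=f\Phi_\pi^{-N}\in L'\{\{\tau\}\}$. We may assume $v(f)=0$. The ring $\ol_{L'}[[X]]$ is free of rank $q^{hN}$ over the normal ring $\ol_{L'}[[\Phi_\pi^N(X)]]$, and the translations by $\Phi[\pi^N]$ are $q^{hN}$ automorphisms fixing this subring. So the subring is the ring of invariants. It contains $f$, which means that $g$ is integral.
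\end{prf}

\subsection{Local class field theory} For $u\in L^*$ let $\sigma_u:=(u,L^{ab}/L)$, normalized so that uniformizers act as the arithmetic Frobenius on unramified extensions. Differentials are the usual continuous ones of a Laurent series field, and $\dlog u=du/u$. We have $d\pi\ne0$ because $L/F_\pr$ is separable. Let $\res_L$ be the residue followed by $Tr_{k_L/\F_q}$, and write $Tr$ for $Tr_{L/F_\pr}$.

We use two classical facts. The first is Schmid's formula \cite[XIV, \S5]{serre}:
\begin{equation}\label{schmid} \sigma_u(y)-y=\res_L(b\,\dlog u)\qquad\text{if }\wp(y)=b\in L.\end{equation}
(It is stated there for $q=p$. For $q=p^f$ apply it to $\sum_{i<f}(\zeta y)^{p^i}$ for all $\zeta\in\F_q$.) The second is the compatibility of residues with traces \cite{tate}:
\begin{equation}\label{restr} \res_L(b\,d\pi)=\res_{F_\pr}(Tr(b)\,d\pi)\qquad(b\in L).\end{equation}
Since $\dlog u$ has at most a simple pole, $\res_L(\pi^kb\,\dlog u)=0$ for $b\in\m_L$ and $k\ge0$. Hence
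\begin{equation}\label{integral} Tr\Big(b\,\frac{\dlog u}{d\pi}\Big)\in A_\pr\qquad(b\in\m_L).\end{equation}

\section{The formalism of periods}\label{periods}

The separability of $L/F_\pr$ is not used in this section.

\subsection{A bit of linear algebra} Let $e_1,\dots,e_h$ be the standard column vectors and let $m(X)$ be the column vector with entries $X,X^q,\dots,X^{q^{h-1}}$. Let $W_k$ be the matrix with columns $m(\omega_{1,k}),\dots,m(\omega_{h,k})$. The Moore matrix $W_1$ is invertible, because the $\omega_{j,1}$ are independent over $\F_q$. Put $\ell(X):=W_1^{-1}m(X)$.

\begin{lem}\label{moore} One has $v(W_1^{-1})=-\rho'$ and $v(W_1^{-1}e_1)=-\rho$. Moreover, for $x\in\mm$:
\begin{enumerate}
\item $v(\ell(x))=v(x)-\rho$ if $v(x)>\rho$;
\item $v(\ell(x))=q^{h-1}v(x)-\rho'$ if $v(x)<v(w)$ for all $w\in\Phi[\pi]$.
\end{enumerate}
\end{lem}

\begin{prf} The entries of $\ell$ restrict on $\Phi[\pi]$ to the basis dual to $(\omega_{j,1})$. So each non-zero linear form $\chi:\Phi[\pi]\to\F_q$ is the restriction of an $\F_q$-linear combination $\ell_\chi$ of these entries, and each valuation in the statement is the minimum over $\chi$ of the corresponding valuation for $\ell_\chi$. Comparing degrees and zeroes,
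\begin{equation}\label{products} 1-\ell_\chi(X)=\prod_{\chi(w)=1}\Big(1-\frac Xw\Big),\qquad\ell_\chi(X)=\ell_\chi'(0)\,X\!\!\prod_{\chi(w)=0,\,w\ne0}\!\!\Big(1-\frac Xw\Big).\end{equation}
Fix $w_0\in\Phi[\pi]$ with $v(w_0)=\rho$.

By the first product, the coefficient of $\ell_\chi$ of least valuation is the leading one. Its valuation is $-S_\chi$, where $S_\chi:=\sum_{\chi(w)=1}v(w)$. The sets $V_y:=\{w\in\Phi[\pi]:v(w)\ge y\}$ are subspaces, so by \eqref{newton}
$$S_\chi=\int_0^\rho\#\{w\in V_y:\chi(w)=1\}\,dy\le\frac1q\int_0^\rho\#V_y\,dy=\frac{\rho+1}q,$$
with equality if $\chi(w_0)\ne0$. This gives $v(W_1^{-1})=-\rho'$ and (2).

The first product also shows that $v(\ell_\chi'(0))\ge-\rho$. If $\chi(w_0)=1$, evaluate the second product at $w_0$. By maximality of $\rho$ we have $v(w-w_0)=v(w)$ in each factor, whence $v(\ell'_\chi(0))=-\rho$. This gives $v(W_1^{-1}e_1)=-\rho$, and (1) follows from the second product.
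\end{prf}

Following Anderson \cite{anderson}, we collect the torsion points in a generating series (see \cite{hs} for $\pr$-adic periods from this point of view). Put
$$\Psi(t):=\sum_{k\ge1}W_kt^{k-1},\qquad\Omega:=\Psi(\pi),\qquad\Omega_n:=\sum_{k=1}^n\pi^{k-1}W_k.$$
We call $\Omega$ the period matrix. The matrix $\Omega_n$ has entries in $L$ and is congruent to $\Omega$ modulo $\pi^n\mm$.

Since $\rho'\le1$, any matrix $\Omega'\equiv W_1\bmod\pi\mm$ is invertible and
\begin{equation}\label{inverse} \Omega'^{-1}=UW_1^{-1}\quad\text{with }U\equiv1\bmod\mm.\end{equation}
So we can define
$$\gamma:=\Omega^{-1}e_1\in\cp^h,\qquad\tilde\gamma:=\Omega_n^{-1}e_1\in L^h.$$
More generally, call $c\in L^h$ {\em admissible} if $c=\Omega'^{-1}e_1$ for a matrix $\Omega'$ over $L$ with $\Omega'\equiv\Omega_n\bmod\pi^n\m_L$.

\begin{cor}\label{approx} If $c$ is admissible, then $v(c)=v(\gamma)=-\rho$ and $v(c-\gamma)>n-s$.
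\end{cor}

\begin{prf} Use \eqref{inverse}, Lemma \ref{moore} and the identity $c-\gamma=\Omega'^{-1}(\Omega-\Omega')\gamma$.
\end{prf}

\subsection{The logarithm as an Artin-Schreier covering} Fix a real number $r$ with $\max\{\frac12,1-v(W_2)\}<r<1$. As $v(W_1^{-1})\ge-1$, we have $v(W_1^{-1}W_{k+1})\ge-kr$ for all $k\geq1$. Inverting the series $W_1^{-1}\Psi(t)$, we get
$$\Psi(t)^{-1}=\sum_{k\ge0}U_kW_1^{-1}t^k\quad\text{with }v(U_k)\ge-kr.$$
This series converges at $t=\pi$, with sum $\Omega^{-1}$. By Lemma \ref{log} the series
$$E(x):=\sum_{k\ge0}U_k\,\ell(\Phi_\pi^k(x))$$
converges for all $x\in\mm$. It defines an $\F_q$-linear map $E:\mm\to\cp^h$.

\begin{thm}\label{as} The map $E$ has the following properties.
\begin{enumerate}
\item If $v(x)>\rho$, then $E(x)\in\mm^h$.
\item For $N\geq1$ and $b_j\in A_\pr$, $E\big(\sum_jb_j\cdot\omega_{j,N}\big)=\sum_j\res_{F_\pr}(\pi^{-N}b_j\,d\pi)\,e_j$.
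\item For all $x\in\mm$, $\wp(E(x))=-\gamma\,\lambda(x)$.
\item If $\sigma\in G_L$ and $v(\Phi_\pi^n(x))>\rho$, then $\sigma E(x)\equiv E(\sigma x)\bmod\mm$.
\end{enumerate}
\end{thm}

\begin{prf} 1. By Lemmata \ref{log} and \ref{moore}, the $k$-th term of $E(x)$ has valuation at least $v(x)-\rho+k(1-r)>0$.\\

\noindent 2. The vector $E(\omega_{j,N})=\sum_{k<N}U_kW_1^{-1}W_{N-k}e_j$ is the coefficient of $t^{N-1}$ in $\Psi^{-1}\Psi e_j$. So it is $e_j$ for $N=1$ and $0$ for $N>1$. Conclude by $\F_q$-linearity.\\

\noindent 3. Let $E_N:=\sum_{k<N}U_k\,\ell\circ\Phi_\pi^k$. This is a vector of $\F_q$-linear power series over $L(\Phi[\pi^N])$, with $v(E_N)\ge-1-Nr$. On $\Phi[\pi^N]$ it agrees with $E$, hence takes values in $\F_q^h$. By Lemma \ref{div},
$$\wp(E_N)=g_N\circ\Phi_\pi^N\quad\text{with }v(g_N)\ge-q(1+Nr).$$
The linear terms give $g_N'(0)=-\pi^{-N}E_N'(0)$, and all other terms of $g_N$ have degree at least $q$. Therefore
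$$v\Big(\wp(E_N(x))+E_N'(0)\,\pi^{-N}\Phi_\pi^N(x)\Big)\ge q\big(v(\Phi_\pi^N(x))-Nr-1\big).$$
Let $N\to\infty$. The right-hand side tends to infinity, by Lemma \ref{log} and because $r<1$. On the left, $E_N'(0)=\sum_{k<N}\pi^kU_kW_1^{-1}e_1$ tends to $\gamma$ and $\pi^{-N}\Phi_\pi^N(x)$ tends to $\lambda(x)$.\\

\noindent 4. Replacing $\omega_j$ by $\pi\cdot\omega_j$ multiplies the $j$-th column of $\Psi$ by $t$. So, with $\sigma$ acting on coefficients, $\sigma\Psi=\Psi R$, where $R\in GL_h(\F_q[[t]])$ and $R(\pi)$ is the matrix of $\sigma$ on the Tate module. Since $\Phi[\pi^n]\subset L$, we can write $R^{-1}=1+\sum_{i\ge n}R_it^i$ with $R_i$ over $\F_q$. From $\sigma\Psi^{-1}=R^{-1}\Psi^{-1}$ we obtain
$$\sigma E(x)=E(\sigma x)+\sum_{i\ge n}R_i\,E(\Phi_\pi^i(\sigma x)).$$
(The rearrangement is allowed because the terms of the double series tend to $0$.) By (1), the last sum lies in $\mm^h$.
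\end{prf}

\section{The explicit reciprocity law}\label{law}

\subsection{The Kummer pairing} For $a\in\m_L$ choose $\xi\in\mm$ with $\Phi_\pi^n(\xi)=a$. The map $\sigma\mapsto\sigma\xi-\xi$ is a homomorphism $G_L\to\Phi[\pi^n]$ which does not depend on $\xi$. The Kummer pairing is
$$(a,u)_n:=\sigma_u(\xi)-\xi\qquad(u\in L^*).$$
We begin with a residue formula valid for all $a$. It combines \eqref{schmid} with the duality for additive polynomials studied by Elkies \cite{elkies} and Poonen \cite{poonen}. Similar sums of reciprocals appear at the infinite place in \cite{ferraro}.

\begin{prop}\label{residue} Let $P(X):=X\prod_{0\ne w\in\Phi[\pi^n]}(1-X/w)$ and write $P=g\Phi_\pi^n$ as in Lemma \ref{div}. For all $a\in\m_L$ and $u\in L^*$,
$$(a,u)_n=\sum_{0\ne w\in\Phi[\pi^n]}\res_L\Big(\frac{g(a)}w\,\dlog u\Big)\,w.$$
\end{prop}

\begin{prf} Let $\chi:\Phi[\pi^n]\to\F_q$ be linear. Moore matrices being invertible, $\chi$ is the restriction of an $\F_q$-linear $f\in L[X]$ of degree at most $q^{hn-1}$. By Lagrange interpolation, $f(X)=\sum_{w\ne0}\chi(w)P(X)/(X-w)$. The polynomial $\wp(f)$ has degree at most $q^{hn}$ and vanishes on $\Phi[\pi^n]$, so $\wp(f)=bP$ with $b=-f'(0)=\sum_{w\ne0}\chi(w)/w$. Now $\wp(f(\xi))=b\,g(a)$, and \eqref{schmid} gives
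$$\chi((a,u)_n)=\sigma_uf(\xi)-f(\xi)=\res_L(b\,g(a)\,\dlog u).$$
This is the value of $\chi$ on the right-hand side of the statement.
\end{prf}

\subsection{The analytic pairing} Let $c\in L^h$ with $v(c)\ge-\rho$. For $a\in L$ with $v(a)>\rho$ and $u\in L^*$ put
$$[a,u]_c:=-\sum_{j=1}^hTr\Big(c_j\,\lambda(a)\,\frac{\dlog u}{d\pi}\Big)\cdot\omega_{j,n}.$$
The traces lie in $A_\pr$ by \eqref{integral}. By \eqref{restr} and Theorem \ref{as}(2),
\begin{equation}\label{Ean} E([a,u]_c)=\res_L\big(-\pi^{-n}c\,\lambda(a)\,\dlog u\big).\end{equation}

\begin{lem}\label{welldef} Let $a\in L$, $v(a)>\rho$. The map $[a,\cdot\,]_c$ is the same for all admissible $c$ if and only if $v(a)\ge s$.
\end{lem}

\begin{prf} If $v(a)\ge s$ and $c,c'$ are admissible, then $v(\pi^{-n}(c-c')\lambda(a))>0$ by Corollary \ref{approx}. By \eqref{integral}, the traces for $c$ and $c'$ agree modulo $\pi^n$.

Assume $v(a)<s$. Choose an entry $b$ of $W_1^{-1}$ of valuation $-\rho'$, say in row $j$ and column $i$. Choose $l$ with $v(\tilde\gamma_l)=-\rho$, and $\zeta\in k_L$ with $Tr_{k_L/\F_q}(\zeta)\ne0$. Then $x:=\zeta/(b\tilde\gamma_l\lambda(a))$ has valuation $s-v(a)>0$. Adding $\pi^nx$ to the entry $(i,l)$ of $\Omega_n$, we get a matrix $\Omega'$ and an admissible vector $c=\Omega'^{-1}e_1$. One has $\tilde\gamma-c=\pi^nx\tilde\gamma_l\,\Omega'^{-1}e_i$, so by \eqref{inverse}
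$$\pi^{-n}(\tilde\gamma_j-c_j)\lambda(a)\equiv\zeta\bmod\m_L.$$
By \eqref{Ean}, $[a,u]_c\ne[a,u]_{\tilde\gamma}$ when $u$ is a uniformizer.
\end{prf}

For $v(a)\ge s$ we denote the common value by $[a,u]_n$.

\subsection{The reciprocity law} We compare the two pairings for an arbitrary vector $c$.

\begin{prop}\label{crit} Let $c\in L^h$ with $v(c)\ge-\rho$, and let $a\in L$ with $v(a)>\rho$.
\begin{enumerate}
\item If $v(a)+v(c-\gamma)>n$, then $(a,u)_n=[a,u]_c$ for all $u\in L^*$.
\item Otherwise there are a finite unramified extension $L'/L$, an element $a'\in L'$ with $v(a')=v(a)$ and $u'\in L'^*$ such that, over $L'$, $(a',u')_n\ne[a',u']_c$.
\end{enumerate}
\end{prop}

\begin{prf} We proceed in four steps.\\

\noindent 1. Let $\Phi_\pi^n(\xi)=a$, so that $\lambda(\xi)=\pi^{-n}\lambda(a)$. Choose $z\in\cp^h$ with $\wp(z)=-\pi^{-n}c\,\lambda(a)$ and put $y:=E(\xi)-z$. By Theorem \ref{as}(3),
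$$\wp(y)=\delta:=\pi^{-n}(c-\gamma)\lambda(a).$$
Define a continuous homomorphism $\psi:G_L\to\F_q^h$ by
$$\psi(\sigma):=E(\sigma\xi-\xi)-(\sigma z-z).$$
From Theorem \ref{as}(4), and from \eqref{schmid} and \eqref{Ean}, we get respectively
\begin{equation}\label{psi} \sigma y-y\equiv\psi(\sigma)\bmod\mm,\qquad\psi(\sigma_u)=E\big((a,u)_n-[a,u]_c\big).\end{equation}

\noindent 2. Assume $v(\delta)>0$, which is the hypothesis of (1). By \eqref{wp}, $y\in\F_q^h+\mm^h$, and therefore $\psi=0$. Thus $w:=(a,u)_n-[a,u]_c$ satisfies $E(w)=0$. Replacing $a$ by $\Phi_\pi^k(a)$ preserves the hypothesis and replaces $w$ by $\Phi_\pi^k(w)$. So $E(\Phi_\pi^k(w))=0$ for all $k\ge0$, and $w=0$ by Theorem \ref{as}(2). This proves (1).\\

\noindent 3. Now let $j$ be such that $v(\delta_j)\le0$. {\em Claim:} $\delta_j$ is congruent modulo $\mm$ to an element $\beta$ purely inseparable over $L$.

We average, in the spirit of \cite{ax}. Choose $\delta'\equiv\delta_j\bmod\mm$ in a finite Galois extension $M/L$. Applying $\wp$ to the congruence in \eqref{psi}, we find $\varepsilon>0$ such that $v(\sigma\delta'-\delta')\ge\varepsilon$ for all $\sigma\in Gal(M/L)$. Take an element of $M$ of trace $1$ over $L$ and let $\alpha$ be its $q^N$-th root, with $N$ so large that $v(\alpha)>-\varepsilon$. We still have $\sum_\sigma\sigma(\alpha)=1$. Then $\beta:=\sum_\sigma\sigma(\alpha\delta')$ is algebraic and Galois invariant, and $\beta-\delta'=\sum_\sigma\sigma(\alpha)(\sigma\delta'-\delta')\in\mm$.\\

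\noindent 4. Write $L=k_L((x))$. Modulo $\mm$, the element $\beta$ is a finite sum $\sum\beta_\nu x^{-\nu}$ over $\nu\in\Z[1/p]$, $\nu\ge0$, with $\beta_\nu\in k_L$ not all zero. For $\zeta\in\overline\F_q^{\,*}$ put $L':=L(\zeta)$. By Lemma \ref{log} there is $a'\in L'$ with $v(a')=v(a)$ and $\lambda(a')=\zeta\lambda(a)$. Step 1 for $a'$ over $L'$ gives $y'$ and $\psi'$, with $\wp(y')=\zeta\delta$.

Raising a monomial to the power $q^i$, $i\in\Z$, changes it by $\wp$ of an element purely inseparable over $L'$. Hence $\zeta\delta_j\equiv b_\zeta+\wp(b)\bmod\mm$, where $b$ is purely inseparable over $L'$ and
$$b_\zeta:=\zeta\beta_0+\sum_{l\ge1,\ q\nmid l}\Big(\sum_{i\in\Z}(\zeta\beta_{l/q^i})^{q^i}\Big)x^{-l}\in L'.$$
By \eqref{wp} and \eqref{psi}, $\psi'_j$ is the Artin-Schreier character of $b_\zeta$.

If $\beta_\nu\ne0$ for some $\nu>0$, one of the inner sums vanishes for only finitely many $\zeta$. For any other $\zeta$, the element $b_\zeta$ has a pole of order not divisible by $q$. If only $\beta_0$ is non-zero, take $\zeta\in k_L$ with $Tr_{k_L/\F_q}(\zeta\beta_0)\ne0$. In both cases $b_\zeta\notin\wp(L')$, so $\psi'\ne0$. The norm residue symbols are dense in $Gal(L'^{ab}/L')$, and (2) follows from \eqref{psi}.
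\end{prf}

Corollary \ref{approx}, Proposition \ref{crit}(1) and Lemma \ref{welldef} together give the main result.

\begin{thm}\label{reclaw} Let $\Phi$ be a formal Drinfeld module of finite height $h$ over $\ol_L$, with $\Phi[\pi^n]\subset L$, and let $c$ be admissible (for instance $c=\Omega_n^{-1}e_1$). Then
$$(a,u)_n=-\sum_{j=1}^hTr_{L/F_\pr}\Big(c_j\,\lambda(a)\,\frac{\dlog u}{d\pi}\Big)\cdot\omega_{j,n}$$
for all $u\in L^*$ and all $a\in L$ with $v(a)\ge s=(1+(q+1)\rho)/q$, and in particular whenever $v(a)\ge2/(q-1)$. For every $a\in L$ with $\rho<v(a)<s$, the equality fails for some admissible $c$ and some $u\in L^*$.
\end{thm}

For $N\ge n$ put $L_N:=L(\Phi[\pi^N])$. Pairings of level $N$ are taken over $L_N$.

\begin{cor}\label{limit} Let $a\in\m_L$, $u_N\in L_N^*$ and $u=N_{L_N/L}(u_N)$. If $v(\Phi_\pi^{N-n}(a))\ge s$, then
$$(a,u)_n=[\Phi_\pi^{N-n}(a),u_N]_N.$$
Consequently, for $(a_N)\in\varinjlim\m_{L_N}$ (with respect to $\Phi_\pi$) and $(u_N)\in\varprojlim L_N^*$ (with respect to the norms), the elements $(a_N,u_N)_N$ and $[a_N,u_N]_N$ are equal and independent of $N$ for $N\gg0$.
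\end{cor}

\begin{prf} Functoriality of the norm residue symbol gives $(a,u)_n=(\Phi_\pi^{N-n}(a),u_N)_N$. The constant $s$ does not depend on the level, and $v(a_N)\to\infty$ by Lemma \ref{log}.
\end{prf}

\subsubsection{Height one} Let $\Phi$ have height 1 and be defined over $\ol_K$, where $K\subset L$ is unramified over $F_\pr$. Write $\omega_k$ for $\omega_{1,k}$. Then $K_k:=K(\omega_k)$ is abelian and totally ramified over $K$, of degree $q^{k-1}(q-1)$, with uniformizer $\omega_k$.

\begin{cor}\label{height1} For $u\in L^*$ and $a\in L$ with $v(a)\ge2/(q-1)$,
$$(a,u)_n=Tr_{L/F_\pr}\Big(\pi^{-n}\lambda(a)\frac{\dlog u}{d\omega_n}\Big)\cdot\omega_n.$$
If $L=K_n$ and $N\geq n$, the equality
$$\big(a,N_{K_N/K_n}(u_N)\big)_n=Tr_{K_N/F_\pr}\Big(\pi^{-n}\lambda(a)\frac{\dlog u_N}{d\omega_N}\Big)\cdot\omega_N$$
holds for all $a\in\m_L$ and $u_N\in K_N^*$ if and only if $N\ge2n$.
\end{cor}

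\begin{prf} For the first formula it suffices to show that $-\pi^nd\omega_n/d\pi\equiv\Omega\bmod\pi^n\mm$. Let $D\in\ol_K\{\{\tau\}\}$ be obtained by applying $d/d\pi$ to the coefficients of $\Phi_\pi$, so that $D'(0)=1$. Differentiating $\omega_{k-1}=\Phi_\pi(\omega_k)$ gives $d\omega_{k-1}=\pi\,d\omega_k+D(\omega_k)\,d\pi$, whence
$$-\pi^n\frac{d\omega_n}{d\pi}=\sum_{k=1}^n\pi^{k-1}D(\omega_k).$$
For $f\in\ol_L\{\{\tau\}\}$ put $J(f):=\sum_{k\ge1}\pi^{k-1}f(\omega_k)-f'(0)\Omega$; then $v(J(f))\ge0$. By Lemma \ref{div} we can write $f=b+g\Phi_\pi$ with $b=f(\omega_1)/\omega_1\in\ol_L$ and $g\in\ol_L\{\{\tau\}\}$, and then $J(f)=\pi J(g)$. Iterating, $J=0$. The congruence follows from $J(D)=0$.

Now let $L=K_n$. From $v(a)\ge q^{1-n}/(q-1)$ and $v(\Phi_\pi(x))\ge\min\{v(x)+1,qv(x)\}$ we get $v(\Phi_\pi^n(a))\ge q/(q-1)\geq s$. So Corollary \ref{limit} applies for $N\ge2n$. If $N<2n$, some norm $u$ from $K_N$ is not a norm from $K_{2n}$. Then $(\omega_n,u)_n=\sigma_u(\omega_{2n})-\omega_{2n}\ne0$, while $\lambda(\omega_n)=0$.
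\end{prf}

\noindent{\bf Remark.} This contains the main theorem of \cite{bl}, after three changes of normalization. Conjugation by the series $\theta$ of \S\ref{setting} changes $d\omega_n/d\pi$ by an element of $\m_L$, which preserves admissibility. Replacing $\pi^n$ by another generator of $\pi^nA_\pr$ multiplies both sides by the same unit. Finally, if $L=K_n$ and $u=f(\omega_n)$ with $f\in\ol_K((X))^*$ (for instance a Coleman power series), then $\dlog u/d\omega_n-f'(\omega_n)/f(\omega_n)$ has valuation at least $v(d\pi/d\omega_n)=n-1/(q-1)$. This is the valuation of the different of $K_n/F_\pr$, so for $v(a)\geq2/(q-1)$ the trace is unchanged modulo $\pi^n$.

\subsection{Optimality} Lemma \ref{welldef} leaves open whether one well chosen vector $c$ could always do substantially better than $s$. We show that it cannot.

\begin{prop}\label{sharp} Let $h\ge1$ and $n\ge2$. There are a finite separable extension $L/F_\pr$ and a formal Drinfeld module $\Phi$ of height $h$ over $\ol_L$, with $\Phi[\pi^n]\subset L$, with the following property. For every $c\in L^h$ with $v(c)\ge-\rho$, the equality $(a,u)_n=[a,u]_c$ fails over some finite unramified extension of $L$, for some $u$ and some $a$ with $v(a)=s-\rho q^{-h(n-1)}$. For $h=1$ one can take any $\Phi$ as in Corollary \ref{height1} and $L=K_n$.
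\end{prop}

\begin{prf} Put $\mu_j:=v(\omega_{j,1})$ and consider the conditions
\begin{itemize}
\item[(a)] $\mu_1>\dots>\mu_h>q^{-h}\mu_1$ (so that $\mu_1=\rho$);
\item[(b)] $v(\gamma_j)\ge-\mu_j$ for all $j$ (so that $v(\gamma_1)=-\rho$, by Corollary \ref{approx});
\item[(c)] $v(\omega_{1,n})/q\notin v(L^*)$.
\end{itemize}
They hold for $h=1$ and $L=K_n$. We show that they suffice, and then realize them for $h\ge2$.\\

\noindent 1. By (a) and \eqref{newton}, $v(\omega_{j,k})=q^{-h(k-1)}\mu_j$ for all $k\geq1$. We have $\tilde\gamma-\gamma=\Omega_n^{-1}(\Omega-\Omega_n)\gamma$. By \eqref{inverse} this vector has the same valuation as
$$W_1^{-1}(\Omega-\Omega_n)\gamma=\pi^n\sum_j\gamma_j\,\ell(\omega_{j,n+1})+(\text{a term of valuation}>n+1-s).$$
Put $\varepsilon:=q^{-h(n-1)-1}$. By (b) and Lemma \ref{moore}(2), $v(\gamma_j\ell(\omega_{j,n+1}))\ge-\rho'-(1-\varepsilon)\mu_j$, with equality for $j=1$. So the term $j=1$ dominates and
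$$v(\tilde\gamma-\gamma)=n-s+v(\omega_{1,n})/q.$$
Lemma \ref{moore} shows that $s\in v(L^*)$, so by (c) this number is not in $v(L^*)$. Hence $v(c-\gamma)\le v(\tilde\gamma-\gamma)$ for every $c\in L^h$. Now apply Proposition \ref{crit}(2) to an element $a\in L$ of valuation $s-v(\omega_{1,n})>\rho$.\\

\noindent 2. Let $h\ge2$. We prescribe the torsion points and solve for $\Phi$, as suggested by Drinfeld's description of level structures \cite[\S4]{drinfeld}. Let $L:=\F_q((x))$, with valuation $\ord$, and let $N$ be a large integer prime to $p$, so that $N<q^h(N+1-h)$. Put $x_j:=x^{N+1-j}$ and $\nu:=q^{h(n-1)}(N+1-h)$.

Let $S$ be the set of $P=b_0+\dots+b_{h-1}\tau^{h-1}+\tau^h$ over $L$ with $\ord b_i\ge(q^h-q^i)\nu$ for all $i$. Equivalently, all zeroes of $P$ have $\ord\geq\nu$. For $P\in S$ and $\ord y<\nu$ we have $\ord P(y)=q^h\ord y$. Hence the composition power $P^{n-1}$ satisfies $\ord P^{n-1}(x_j)=q^{h(n-1)}(N+1-j)$, and
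$$\Theta(P):=\prod_{(\zeta_j)\in\F_q^h}\Big(X-\sum_j\zeta_jP^{n-1}(x_j)\Big)$$
is a separable element of $S$. Its non-leading coefficients are polynomials in the $b_i$ with coefficients in $x\F_q[x]$. So $\Theta$ is a contraction of the complete space $S$, and it has a fixed point $P$.

Make $L$ an extension of $F_\pr$ by $\pi:=b_0\ne0$, and put $\Phi_\pi:=P$. Then $\omega_{j,n}:=x_j$ is a basis of $\Phi[\pi^n]$, and (a) and (c) hold.\\

\noindent 3. We check (b). By \eqref{products}, the $j$-th entry of $W_1^{-1}e_1$ is the sum of $1/w$ over the $w\in\Phi[\pi]$ with $j$-th coordinate $1$. By (a) these satisfy $v(w)\le\mu_j$. As in Corollary \ref{approx}, both $\gamma$ and $\tilde\gamma$ differ from $W_1^{-1}e_1$ by a vector of valuation $>1-s$. When $N\to\infty$, all $\mu_j$ tend to $1/(q^h-1)$ by \eqref{newton}, and $s$ tends to a limit $\le2/q\le1$. So $1-s>-\mu_h$ for $N$ large, and (b) holds for both $\gamma$ and $\tilde\gamma$.\\

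\noindent 4. It remains to see that $L/F_\pr$ is separable, that is, $d\pi\ne0$. Multiply the relations $d\omega_{j,k-1}=\pi\,d\omega_{j,k}+\sum_{i<h}\omega_{j,k}^{q^i}\,db_i$ by $\pi^{k-1}$ and sum over $k\le n$. This gives the equality of row vectors $\pi^n(dx_j)_j=-(db_i)_i\,\Omega_n$, and so
$$d\pi=-\pi^n\sum_j\tilde\gamma_j\,(N+1-j)\,x_j\,\dlog x.$$
The $j$-th coefficient in the sum has valuation at least $-(1-q^{-h(n-1)})\mu_j$, with equality for $j=1$. As $n\ge2$, the first term dominates and $d\pi\ne0$.
\end{prf}

\subsection{Higher dimensional modules} In this subsection $\Phi$ has dimension $d\geq 1$. That is, $\Phi_\pi=\pi+\sum_{i\ge1}B_i\tau^i$ acts on $\mm^d$, where the $B_i$ are $d\times d$ matrices over $\ol_L$. Put $X=(X_1,\dots,X_d)$. We assume that $\Phi$ has finite height, meaning that $\ol_L[[X]]$ is finite over $\ol_L[[\Phi_\pi(X)]]$.

This extension of regular local rings is then free. It is \'etale after inverting $\pi$, because the Jacobian matrix of $\Phi_\pi$ is the scalar $\pi$. So $\Phi_\pi$ is surjective on $\mm^d$, the order $q^h$ of its kernel is the rank of the extension, and the Tate module has a basis $\omega_1,\dots,\omega_h$. Lemma \ref{log} holds with $1/(q-1)$ in place of $\rho$, because $v(\Phi_\pi(x)-\pi x)\geq qv(x)$. Lemma \ref{div} holds, with the same proof, for $\F_q$-linear series in $X$. We keep assuming that $\Phi[\pi^n]\subset L^d$.

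The restrictions to $\Phi[\pi]$ of the $\F_q$-linear series in $\ol_L[[X]]$ form a submodule of ${\rm Hom}_{\F_q}(\Phi[\pi],\ol_L)$. It has rank $h$, as one sees from the $q^i$-th powers of a linear form injective on $\Phi[\pi]$. Let $m$ be a column vector of $h$ such series lifting a basis, and let $m'(0)$ be its $h\times d$ Jacobian matrix. Define $W_k$, $\ell$, $\Omega$ and $\Omega_n$ from $m$ as in \S\ref{periods}.

\begin{thm}\label{dimd} The matrix $\Omega_n$ is invertible. For all $u\in L^*$ and all $a\in L^d$ with $v(a)\ge2/(q-1)$,
$$(a,u)_n=-\sum_{j=1}^hTr_{L/F_\pr}\Big(\big(\Omega_n^{-1}m'(0)\lambda(a)\big)_j\,\frac{\dlog u}{d\pi}\Big)\cdot\omega_{j,n}.$$
\end{thm}

\begin{prf} The matrix $W_1$ is invertible by the choice of $m$. The vector $\pi m-m'(0)\Phi_\pi$ is integral and involves only the monomials $X_l^{q^k}$ with $k\ge1$. On $\Phi[\pi]$ each of these is an $\ol_L$-linear combination of the $q$-th powers of the entries of $m$. Hence $\pi W_1=B\,\tau(W_1)$ with $B$ integral, where $\tau$ acts on entries. So $\tau(W_1^{-1})=\pi^{-1}W_1^{-1}B$, which gives $qv(W_1^{-1})\ge v(W_1^{-1})-1$, that is,
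$$v(W_1^{-1})\ge-\frac1{q-1}.$$
In particular \eqref{inverse} holds. Put $\gamma:=\Omega^{-1}m'(0)$ and $c:=\Omega_n^{-1}m'(0)$. As in Corollary \ref{approx}, we get
$$v(\ell(x))\ge v(x)-\frac1{q-1},\qquad v(c)\ge-\frac1{q-1},\qquad v(c-\gamma)>n-\frac2{q-1}.$$
Together with Lemmata \ref{log} and \ref{div}, these are the only estimates used in Theorem \ref{as}, in the definition of $[a,u]_c$ and in steps 1 and 2 of Proposition \ref{crit}. Those arguments therefore apply with $\rho$ replaced by $1/(q-1)$ and $W_1^{-1}e_1$ by $W_1^{-1}m'(0)$, and they give the formula.
\end{prf}

\end{document}
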